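\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\ent}{\operatorname{ent}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\col}{\colon}
\newcommand{\bsx}{{\boldsymbol x}}
\newcommand{\bsz}{{\boldsymbol z}}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

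\numberwithin{equation}{theorem}

\begin{document}

\title[Entries of infinite resolutions]
{Degrees of entries in infinite free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D02 (primary), 13A02, 13H10 (secondary)}
\keywords{Minimal free resolutions, Betti numbers, Gorenstein algebras}

\begin{abstract}
Eisenbud and Huneke asked whether the minimal free resolution of a finite
graded module over a standard graded algebra can always be written with
matrices whose entries have bounded degrees. It is proved that the answer is
negative. Counterexamples are given with constant Betti numbers, over
Cohen-Macaulay algebras of dimension one, and with linearly growing Betti
numbers, over normal Gorenstein domains. The answer is shown to be positive
for the residue field of every algebra, and for all modules with bounded Betti
numbers over Gorenstein algebras.
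\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the differentials in the minimal free resolution $F$ of a
finite graded module $M$ over a standard graded commutative algebra $R$ over a
field $k$.

As a rule $F$ is infinite, yet it is determined by a finite amount of data, and
one would like to see a trace of that finiteness in its matrices. Their sizes
usually grow exponentially. Concerning their entries, Eisenbud and Huneke
\cite{EH} asked the following question, which is also recorded in the survey
\cite{MP1}: \emph{Do there exist a number $d$ and homogeneous bases of the
modules $F_n$, such that every entry of every differential has degree at most
$d$?} When they do, we say that $M$ has \emph{bounded entries}.

There is evidence for a positive answer. It is clear when $R$ is artinian. It
holds when $R$ is Koszul, for then $M$ has finite regularity by a theorem of
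Avramov and Eisenbud \cite{AE}. As a local substitute for bounded entries,
Eisenbud and Huneke considered a uniform Artin-Rees property of syzygies. They
proved it for modules that are locally free of constant rank on the punctured
spectrum, and Aberbach, Hosry, and Striuli \cite{AHS} proved it in general.
Over complete intersections and over Golod rings, Brown, Dao, and Sridhar
\cite{BDS} showed that the ideals generated by the entries of the
differentials are eventually periodic.

Our first result, proved as Theorem \ref{thm:constant}, answers the question.

\begin{itheorem}
\label{i1}
Over every field there exist a standard graded Cohen-Macaulay algebra $R$ of
dimension $1$ and a graded $R$-module $M$ with $\beta^R_n(M)=3$ for all
$n\ge0$, such that for each $n\ge1$ every matrix of the $n$th differential has
an entry of degree at least $n+1$.
\end{itheorem}

Faster than linear growth is impossible, because the degrees of the generators
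of $F_n$ are bounded by a linear function of $n$; see \cite{ACI}.

The example grew out of the Koszul modules with constant Betti numbers studied
by Avramov, Iyengar, and \c{S}ega \cite{AIS}. In the modules of that kind
found by Gasharov and Peeva \cite{GP}, and by Jorgensen and \c{S}ega
\cite{JS1}, the $n$th differential involves the $n$th power of a non-zero
scalar. We replace the scalar with a variable of degree one. The difficulty is
to keep the complex exact when the variable is set to zero. This is done by
means of an exact complex whose transpose is not exact, a phenomenon related
to the one discovered in \cite{JS2}.

One might blame Theorem \ref{i1} on that lack of duality, or on nilpotent
elements. The next result, which combines Theorems \ref{thm:linear} and
\ref{thm:normal}, rules out both explanations.

\begin{itheorem}
\label{i2}
Over every field of characteristic zero there exist a standard graded normal
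Gorenstein domain $R$ and a graded $R$-module $M$, whose Betti numbers grow
linearly, such that $M$ does not have bounded entries.
\end{itheorem}

The obstruction here is of a different nature. We arrange for the
differentials to encode two independent translations of the affine line, acting
on polynomials. Bounded entries would produce large spaces of polynomials that
are almost invariant under both, and we show that such spaces cannot be located
in high degrees. The argument is suggested by the theorem of Burchnall and
Chaundy \cite{BC} that commuting ordinary differential operators are
algebraically dependent.

Positive answers are collected in the last statement, drawn from Corollary
\ref{cor:residue} and Proposition \ref{prop:gorenstein}. Part (3) shows that
the two theorems above cannot be merged.

\begin{itheorem}
\label{i3}
Let $R$ be a graded algebra and $M$ a graded $R$-module.
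\begin{enumerate}[\rm(1)]
\item The residue field $k$ has bounded entries.
\item If $M$ has finite projective dimension on the punctured spectrum, then
some syzygy of $M$ is a direct summand of a module with bounded entries.
\item If $R$ is Gorenstein and the Betti numbers of $M$ are bounded, then $M$
has bounded entries.
\end{enumerate}
\end{itheorem}

We have not settled the question for isolated singularities, nor for complete
intersections.

\section*{Notation}

A \emph{graded algebra} is a commutative, finitely generated $k$-algebra
$R=\bigoplus_{j\ge0}R_j$ with $R_0=k$. It is \emph{standard} if $R=k[R_1]$. We
set $\fm=R_{\ge1}$. Graded modules are finitely generated, bases of free modules
consist of homogeneous elements, and $M(s)_j=M_{s+j}$. The trivial extension of
$R$ by $M$ is written $R\ltimes M$.

A complex $F$ of graded free modules is \emph{minimal} if
$\dd(F)\subseteq\fm F$, and \emph{acyclic} if $\HH_n(F)=0$ for $n\ne0$. When
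$F$ is the minimal free resolution of $M$, we set $\beta^R_n(M)=\rank_RF_n$ and
\[
\ent^R_n(M)=\min\left\{d\ge0\ \left|\
\begin{gathered}
\text{in some bases of $F_n$ and $F_{n-1}$, all non-zero}\\
\text{entries of $\dd_n$ have degree at most $d$}
\end{gathered}\right.\right\}.
\]
Here the bases are chosen for each $n$ separately. If $M$ has bounded entries,
then the sequence $(\ent^R_n(M))_{n\ge1}$ is bounded.

\section{Constant Betti numbers}
\label{sec:constant}

In this section $k$ is an arbitrary field.

\begin{chunk}
\label{ch:ring}
Let $a,y$ be variables of degree $1$, let $x$ be a variable of degree $2$, and
let $U=(u_{ij})$ be a $2\times2$ matrix of variables of degree $2$. Set
\[
A=k[u_{11},u_{12},u_{21},u_{22}]/(u_{11},u_{12},u_{21},u_{22})^2
\quad\text{and}\quad
S=A[a,x,y]/(x^2,y^2)\,.
\]
Let $P$ be the $A$-module with $k$-basis $p_1,p_2$ in degree $1$ and $q_1,q_2$
in degree $3$, and with multiplication table
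\[
u_{ij}p_l=\delta_{il}\,q_j
\quad\text{and}\quad
u_{ij}q_l=0\,.
\]
On the module $P^2$ of columns, $U$ sends the column with $p_l$ in position $j$
to the column with $q_j$ in position $l$. Its action on rows is different:
\begin{equation}
\label{eq:U}
P^2\xrightarrow{\,U\,}P^2\xrightarrow{\,U\,}P^2\ \text{ is exact,}
\qquad\text{while}\qquad
\begin{pmatrix}p_2&0\end{pmatrix}U=0\,.
\end{equation}

Turn $N=P\otimes_kk[a,y]/(y^2)$ into an $S$-module by letting $x$ act as $-ay$.
Finally, form the trivial extension and adjoin square roots of the generators
of degree $2$:
\[
B=S\ltimes N
\quad\text{and}\quad
R=B[w,v_{11},v_{12},v_{21},v_{22}]/(w^2-x\,,\,v_{ij}^2-u_{ij})\,.
\]
The algebra $R$ is generated by the nine elements $a,y,p_1,p_2,w,v_{ij}$ of
degree $1$. It is finite free over $B$, which is finite free over $k[a]$.
Thus, $R$ is standard graded and Cohen-Macaulay of dimension $1$.
\end{chunk}

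\begin{theorem}
\label{thm:constant}
Let $R$ be the algebra in \emph{\ref{ch:ring}}. Set
$F_n=R(-n)\oplus R(-2n)^2$ for $n\ge0$, and for $n\ge1$ define
$\dd_n\col F_n\to F_{n-1}$ by the matrix
\[
\dd_n=\begin{pmatrix}
y&a^np_2&0\\
0&x+(-1)^nu_{11}&(-1)^nu_{12}\\
0&(-1)^nu_{21}&x+(-1)^nu_{22}
\end{pmatrix}.
\]
Then $F$ is a minimal free resolution of $M=\Coker(\dd_1)$, and one has
\[
\ent^R_n(M)=n+1\quad\text{for every}\quad n\ge1\,.
\]
\end{theorem}

\begin{proof}
The maps $\dd_n$ preserve degrees and have entries in $\fm$. The diagonal blocks
of $\dd_n\dd_{n+1}$ are $y^2=0$ and $x^2I_2-U^2=0$. By \eqref{eq:U}, its upper
right block equals
\[
a^{n+1}y\begin{pmatrix}p_2&0\end{pmatrix}
+a^n\begin{pmatrix}p_2&0\end{pmatrix}\big(xI_2-(-1)^nU\big)
=a^n(ay+x)\begin{pmatrix}p_2&0\end{pmatrix}=0\,.
\]
Thus, $F$ is a minimal complex.

As $R$ is free over $B$, it suffices to prove that the complex of $B$-modules
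given by the same matrices is acyclic. That complex has a subcomplex
$\cdots\xrightarrow{y}B\xrightarrow{y}B$, which is acyclic because $S$ and $N$
are free over $k[y]/(y^2)$. The quotient complex is
\[
E\otimes_SB=E\oplus(E\otimes_SN)\,,
\]
where $E$ is the complex of free $S$-modules with differentials $xI_2+(-1)^nU$.

Let $J$ be the ideal of $S$ generated by the $u_{ij}$. The modules $J$ and $S/J$
are annihilated by $J$ and are free over $k[x]/(x^2)$. Hence $E\otimes_SJ$ and
$E\otimes_SS/J$ are acyclic, and so is $E$. The modules $yN$ and $N/yN$ are
annihilated by $x$, and over $A$ they are direct sums of copies of $P$. By
\eqref{eq:U}, the complexes $E\otimes_SyN$ and $E\otimes_SN/yN$ are acyclic, and
so is $E\otimes_SN$. We have proved that $F$ is acyclic.

The displayed matrix gives $\ent^R_n(M)\le n+1$. The ideal $I_1(\dd_n)$
generated by its entries does not depend on the choice of bases. There is a
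surjective homomorphism of graded algebras
\[
R\longrightarrow k[a,p]/(p^2)\,,
\]
which sends $a$ to $a$, $p_2$ to $p$, and the other seven generators to $0$. It
maps $I_1(\dd_n)$ onto the ideal $(a^np)$. This ideal is not zero and has no
non-zero elements of degree at most $n$, so $I_1(\dd_n)$ is not generated in
such degrees.
\end{proof}

\begin{remark}
\label{rem:ideals}
For each $h\ge0$ the image of $I_1(\dd_n)+\cdots+I_1(\dd_{n+h})$ in
$k[a,p]/(p^2)$ is $(a^np)$, so as $n$ varies these sums are pairwise distinct.
This is in sharp contrast with the periodicity theorems in \cite{BDS}, and it
happens even when $k$ is finite.
\end{remark}

\section{Resolutions that encode translations}
\label{sec:linear}

In this section and the next one $k$ has characteristic zero. Here we describe
a class of algebras over which some module has unbounded entries; examples are
produced in Section \ref{sec:normal}. We start from the matrix factorizations
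of quadrics given by Clifford modules, as in \cite{BEH}.

\begin{chunk}
\label{ch:clifford}
Let $a,b$ be variables of degree $1$, and set $A=k[a,b]$. For $i=1,2$ and
$j=1,\dots,5$ let $x_{ij}$ be a variable of degree $i$, and set
\[
Q=A[x_{ij}]\Big/\Big(\sum_{j=1}^5x_{1j}^2\,,\,\sum_{j=1}^5x_{2j}^2\Big)
\quad\text{and}\quad
P=A[x_{ij}\mid j\ge2]\,.
\]
The complete intersection $Q$ is free of rank $4$ over the polynomial ring $P$.

Fix ten pairwise anticommuting $r\times r$ matrices $\gamma_{ij}$ over $k$ with
$\gamma_{ij}^2=I_r$; the regular representation of a Clifford algebra provides
them for $r=2^{10}$. The matrices $X_i=\sum_jx_{ij}\gamma_{ij}$ over $Q$ satisfy
\[
X_1^2=X_2^2=X_1X_2+X_2X_1=0\,.
\]

Let $\Lambda$ be the exterior algebra over $A$ on generators $e_i$ of degree
$i$, for $i=1,2$. Let $T$ be the module of columns $Q^r$, with $e_i$ acting on
the left as $X_i$. Throughout, $c$ ranges over the set $\{0,a,b\}$. Let $T_c$ be
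the module of rows $Q^r$, with $e_1$ and $e_2$ acting on the right as $X_1$ and
$X_2+cX_1$, respectively.
\end{chunk}

\begin{chunk}
\label{ch:E}
Let $R$ be a graded $Q$-algebra, and let $t_1,t_2$ be variables with
$\deg t_i=i$. Let $E_n$ be the graded free $R$-module of columns of length $r$
whose entries are $R$-linear combinations of the monomials $t_1^{n-i}t_2^i$, for
$0\le i\le n$. The maps
\[
\dd^E=X_1\frac{\dd}{\dd t_1}+X_2\frac{\dd}{\dd t_2}\col E_n\longrightarrow E_{n-1}
\]
define a minimal complex $E=E(R)$.
\end{chunk}

\begin{lemma}
\label{lem:E}
The modules $T$ and $T_c$ are free of rank $r$ over $P\otimes_A\Lambda$.

If $R$ has finite flat dimension over $Q$, then $E(R)$ is acyclic.
\end{lemma}

\begin{proof}
The standard basis of $Q^r$ defines a map $(P\otimes_A\Lambda)^r\to T$ of graded
free $P$-modules of rank $4r$. Modulo the irrelevant ideal of $P$, the algebra
$Q$ becomes $k[x_{11},x_{21}]/(x_{11}^2,x_{21}^2)$ and $X_i$ becomes
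$x_{i1}\gamma_{i1}$. Since the $\gamma_{i1}$ are invertible, the map becomes
bijective, so it is bijective. The same argument applies to $T_c$.

It follows that, as a complex of $P$-modules, $E(Q)$ is a direct sum of $r$
copies of $P\otimes_A\Lambda[t_1,t_2]$ with differential
$\sum_ie_i\,\dd/\dd t_i$. In characteristic zero this is the standard resolution
of $P$ over the exterior algebra $P\otimes_A\Lambda$. Thus, $E(Q)$ resolves a
$Q$-module $H$ that is free over $P$, and so is maximal Cohen-Macaulay. As $Q$ is
Gorenstein, $H$ is an $i$th syzygy for every $i$. When $R$ has finite flat
dimension over $Q$, this yields $\HH_n(E(R))=\Tor^Q_n(H,R)=0$ for $n\ge1$.
\end{proof}

\begin{chunk}
\label{ch:admissible}
Let $Q',P',X'_i,T'$ be second copies of $Q,P,X_i,T$, built over the same ring
$A$ from variables $x'_{ij}$. Set
\[
S=Q\otimes_AQ'\,,\qquad L=k(a,b)\,,\qquad\text{and}\qquad
V=L\eps_0\oplus L\eps_a\oplus L\eps_b\,.
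\]
Let $\pi\col S\to L$ be the homomorphism of $A$-algebras with
$\pi(x_{ij})=\pi(x'_{ij})=0$.

We call a graded $S$-algebra $R$ \emph{admissible} if the following conditions
hold.
\begin{enumerate}[\quad\rm(a)]
\item
$R$ has finite flat dimension over $Q$ and over $Q'$.
\item
For some $s\ge1$ there are $r\times r$ matrices $\eta_0,\eta_a,\eta_b$ with
entries in $R_s$, such that
\begin{equation}
\label{eq:eta}
X_1\eta_c=\eta_cX_1'
\quad\text{and}\quad
(X_2+cX_1)\eta_c=\eta_cX_2'\,.
\end{equation}
\item
There is a homomorphism of rings $\theta\col R\to L\ltimes V$, not required to
respect any grading, that extends $\pi$ and satisfies
$\theta(\eta_c)=\eps_cI_r$ for each $c$.
\end{enumerate}
\end{chunk}

\begin{theorem}
\label{thm:linear}
Over every admissible algebra $R$ there is a graded module $M$ with
\[
\beta^R_n(M)=r(2n+3)
\quad\text{and}\quad
\ent^R_n(M)>\frac{\sqrt[4]{n}}{2r}
\quad\text{for all}\quad n\ge1\,.
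\]
\end{theorem}

The proof depends on an isoperimetric property of translations. Let $\tau_c$ be
the automorphism $u(z)\mapsto u(z+c)$ of $L[z]^r$. By the degree of a vector
in $L[z]^r$ we mean the largest degree of its coordinates.

\begin{lemma}
\label{lem:translations}
Let $U\subseteq L[z]^r$ be a subspace of finite rank $m$, and $C\ge0$ an integer
with
\[
\rank_L(U+\tau_aU+\tau_bU)\le m+C\,.
\]
If $m>C^2$, then $U$ contains a non-zero vector of degree less than $(m+1)^2$.
\end{lemma}

\begin{proof}
Let the polynomial ring $D=L[y_1,y_2]$ act on $L[z]^r$, with $y_1$ acting as
$\tau_a$ and $y_2$ as $\tau_b$. Let $Z$ be the kernel of the induced map
$D_{\le1}\otimes_LU\to L[z]^r$, and set $Y=(D\otimes_LU)/DZ$. The inclusion of
$U$ extends to a $D$-linear map $Y\to L[z]^r$, and the subspace $U+y_1U+y_2U$ of
$Y$ has rank at most $m+C$.

We claim that some non-zero $u\in U$ is a torsion element of $Y$. If not, then
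$U$ embeds into $Y$ modulo torsion, and hence into a finite free $D$-module.
Choose a monomial order on that module and let $\Sigma$ be the set of leading
monomials of the non-zero elements of $U$. One has
\[
|\Sigma|=m\quad\text{and}\quad|\Sigma\cup y_1\Sigma\cup y_2\Sigma|\le m+C\,.
\]
Say that two monomials are in the same row if they differ by a power of $y_1$,
and in the same column if they differ by a power of $y_2$. Each row that meets
$\Sigma$ contains an element of $y_1\Sigma\smallsetminus\Sigma$, so at most $C$
rows meet $\Sigma$. Likewise, at most $C$ columns do. This gives $m\le C^2$,
contrary to the hypothesis.

By the claim, $1\otimes u$ is in the span of $Z$ over the field of fractions of
$D$. The elements of $Z$ have $m$ coordinates, each of degree at most $1$, so
Cramer's rule yields a non-zero polynomial $f=\sum f_{ij}y_1^iy_2^j$ of degree at
most $m$, with $fu=0$ in $Y$. In $L[z]^r$, Taylor's formula then gives
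\[
0=\sum_{i,j}f_{ij}\,u(z+ia+jb)=\sum_{h\ge0}\mu_h\frac{u^{(h)}(z)}{h!}\,,
\quad\text{where}\quad
\mu_h=\sum_{i,j}f_{ij}(ia+jb)^h\,.
\]
The elements $ia+jb$ of $L$ are pairwise distinct and $f$ has at most $(m+1)^2$
terms. Vandermonde's determinant shows that the least $h$ with $\mu_h\ne0$
satisfies $h<(m+1)^2$. If $\deg u\ge h$ held, then the leading term of $u^{(h)}$
could not cancel in the sum above. Thus, we have $\deg u<h<(m+1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:linear}}]
Set $E=E(R)$, and let $E'$ be the complex defined in the same way by $X'_1$ and
$X'_2$. Both are acyclic, by Lemma \ref{lem:E}. The substitution $\phi_c$ that
fixes $t_1$ and sends $t_2$ to $t_2+ct_1$ preserves degrees, and satisfies
\[
\frac{\dd}{\dd t_1}\,\phi_c=\phi_c\Big(\frac{\dd}{\dd t_1}+c\,\frac{\dd}{\dd t_2}\Big)
\quad\text{and}\quad
\frac{\dd}{\dd t_2}\,\phi_c=\phi_c\,\frac{\dd}{\dd t_2}\,.
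\]
In view of \eqref{eq:eta}, the map $\psi=\sum_c\eta_c\phi_c\col E'(-s)\to E$ is a
morphism of complexes. Set
\[
F_n=E_{n+1}\oplus E'_n(-s)\quad\text{for}\quad n\ge0\,,
\qquad\text{and}\qquad
\dd=\begin{pmatrix}\dd^E&\psi\\0&-\dd^{E'}\end{pmatrix}.
\]
This complex is minimal, and it is an extension of two acyclic complexes. It is
thus a minimal free resolution of $M=\HH_0(F)$, whence $\beta^R_n(M)=r(2n+3)$.

View $L$ as an $R$-algebra through $\theta$. When $G$ is a graded free
$R$-module, set $\overline G=G\otimes_RL$, and let $\overline G{}^{<h}$ be the
subspace spanned by the images of the homogeneous elements of degree less than
$h$. For \emph{every} basis of $G$, the images of the basis elements of degree at
least $h$ span a complement of $\overline G{}^{<h}$.

Since $\theta$ sends the entries of $\dd_n$ into $V$, the differential of
$F\otimes_R(L\ltimes V)$ induces an $L$-linear map
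\[
\sum_c\eps_c\otimes\Phi_c\col\overline F_n\longrightarrow V\otimes_L\overline F_{n-1}\,.
\]
In any bases, the matrix of $\Phi_c$ is obtained by applying $\theta$ to the
matrix of $\dd_n$ and taking coefficients of $\eps_c$. Setting $t_1=1$ and
$t_2=z$, we identify both $\overline E_n$ and $\overline{E'_n(-s)}$ with the space
of vectors of degree at most $n$ in $L[z]^r$. Condition (c) then gives
\begin{equation}
\label{eq:Phi}
\Phi_c(v,u)=(\tau_cu,0)\,.
\end{equation}

Fix $n\ge1$, set $d=\ent^R_n(M)$, and note that $d\ge1$. Choose bases of $F_n$
and $F_{n-1}$ in which the non-zero entries of $\dd_n$ have degree at most $d$.
Set $j=rd^2$ and $h=2n+s-j$, and assume first that $j\le n$ holds. Let
$W\subseteq\overline F_n$ be spanned by the chosen basis elements of degree at
least $h$, and $W'\subseteq\overline F_{n-1}$ by those of degree at least $h-d$.
The bound on the entries implies $\Phi_c(W)\subseteq W'$ for each $c$.

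The space $W$ is a complement of $\overline F{}_n^{<h}$, and
$\overline{E'_n(-s)}{}^{<h}$ consists of the vectors of degree less than $n-j$.
Therefore, the projection of $W$ to $\overline{E'_n(-s)}$ contains a subspace $U$
of rank $m=r(j+1)$, all of whose non-zero vectors have degree at least $n-j$.
From \eqref{eq:Phi} we get
\[
U+\tau_aU+\tau_bU\subseteq W'\cap\overline E_n\,.
\]
The space on the right meets $\overline E{}_n^{<h-d}$ trivially, and the latter
contains all vectors of degree less than $n-j-d$. It follows that
\[
\rank_L(U+\tau_aU+\tau_bU)\le r(j+d+1)=m+rd\,.
\]
As $m>(rd)^2$, Lemma \ref{lem:translations} yields $n-j<(m+1)^2$; that is,
\[
n<rd^2+(r^2d^2+r+1)^2<(2rd)^4\,.
\]
These inequalities also hold when $j>n$, so the proof is complete.
\end{proof}

\section{Normal Gorenstein algebras}
\label{sec:normal}

We keep the notation of Section \ref{sec:linear}. The goal is to prove:

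\begin{theorem}
\label{thm:normal}
There is an admissible algebra that is a standard graded normal Gorenstein
domain.
\end{theorem}

The first step is to solve the equations \eqref{eq:eta} in a module.

\begin{lemma}
\label{lem:module}
There is a graded maximal Cohen-Macaulay $S$-module $N$, free over $Q$ and over
$Q'$, with the following properties. It is generated in degree $0$ by the entries
of matrices $\eta_0,\eta_a,\eta_b$ that satisfy \eqref{eq:eta}, and there is an
$S$-linear map $\lambda\col N\to V$ with $\lambda(\eta_c)=\eps_cI_r$, where $S$
acts on $V$ through $\pi$.
\end{lemma}

\begin{proof}
Set $N_c=T_c\otimes_\Lambda T'$ and $N=N_0\oplus N_a\oplus N_b$. By Lemma
\ref{lem:E}, each $N_c$ is finite free over $Q\otimes_AP'$ and over
$P\otimes_AQ'$. Thus, it is free over $Q$ and over $Q'$. It is also finite free
over the Noether normalization $P\otimes_AP'$ of $S$, so it is maximal
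Cohen-Macaulay.

Let the $(i,j)$th entry of $\eta_c$ be the tensor product of the $i$th standard
row and the $j$th standard column. The relations $ve_l\otimes w=v\otimes e_lw$
for $l=1,2$ are then the equations \eqref{eq:eta}. As $\pi$ annihilates $X_l$ and
$X'_l$, the formula $\lambda(v\otimes w)=\pi(v)\pi(w)\eps_c$ defines a map on
$N_c$ with the desired property.
\end{proof}

The lemma shows that $S\ltimes N(-1)$ is admissible. To get rid of nilpotents we
use two standard devices: generic Bourbaki sequences reduce the rank of $N$ to
one, and double covers deform trivial extensions. The second device, and the
final change of grading, are close to the Rees-like algebras and the
homogenization of McCullough and Peeva \cite{MP2}.

\begin{lemma}
\label{lem:bourbaki}
There exist a finite set $Z$ of variables of degree $1$, a non-zero homogeneous
element $f\in(Z)S[Z]$, and an exact sequence
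\[
0\to S[Z](-1)^\rho\xrightarrow{\,\zeta\,}N[Z]\to I\to0
\]
with the following properties: the image of $\zeta$ lies in $(Z)N[Z]$, the
algebra $B=S[Z]/(f)$ is a normal Cohen-Macaulay domain, and $I$ is a maximal
Cohen-Macaulay $B$-module of rank one.
\end{lemma}

\begin{proof}
The algebra $S$ is a graded complete intersection whose singular locus has
codimension $4$. It is thus a normal domain, and it is factorial by
Grothendieck's theorem \cite[XI.3.14]{SGA2}.

Let $\rho$ be the rank of $N$, choose generators $n_1,\dots,n_l$ of degree $0$,
and let $Z=(z_{ij})$ be an $l\times\rho$ matrix of variables. Let $\zeta$ send
the $j$th basis element to $\sum_iz_{ij}n_i$. The double dual of
$\bigwedge^\rho N$ is free of rank one, so $\bigwedge^\rho\zeta$ determines a
homogeneous element $f\in(Z)S[Z]$.

Let $\fp$ be a prime ideal of $S$ of height at most $2$. The ring $S_\fp$ is
regular, so $N_\fp$ is free. After a linear change of variables over $S_\fp$, the
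map $\zeta_\fp$ is given by a square matrix of variables and $f$ is a unit
multiple of its determinant. In particular, $\zeta$ is injective and $f\ne0$.
Since $I/(Z)I=N$, the module $I$ is not zero. It is a torsion module, so the exact
sequence shows that it is Cohen-Macaulay of codimension one. Its associated
primes have height one, so the local description gives $fI=0$.

The algebra $B$ is a complete intersection. Each one of its primes of height at
most $1$ contracts to a prime $\fp$ as above, and $B\otimes_SS_\fp$ is normal,
being a generic determinantal hypersurface over a regular ring. By Serre's
criterion $B$ is normal. It is a domain because $B_0=k$. On that hypersurface the
matrix generically has corank one, so $I$ has rank one over $B$.
\end{proof}

\begin{lemma}
\label{lem:cover}
Let $B$ be a graded normal Cohen-Macaulay domain and $I$ a graded maximal
Cohen-Macaulay $B$-module of rank one.

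For $s\gg0$ there is a finite set $\bsz$ of variables of positive degree, such
that $\widetilde B=B[\bsz]\oplus I(-s)[\bsz]$ has a structure of graded
$B[\bsz]$-algebra for which it is a normal Cohen-Macaulay domain, and
$\widetilde B/(\bsz)\widetilde B=B\ltimes I(-s)$.
\end{lemma}

\begin{proof}
As $I$ is torsion-free of rank one, after a shift we may assume that it is a
homogeneous ideal. Let $B_{(0)}$ denote the field of fractions of $B$. Choose
homogeneous generators $\varphi_1,\dots,\varphi_l$ of the fractional ideal
$(B:I^2)$, and variables $z_i$ of degree $2s-\deg\varphi_i>0$. Realize
$\widetilde B$ as the subring
\[
B[\bsz]\oplus I[\bsz]\,t\quad\text{of}\quad
B_{(0)}[\bsz,t]\Big/\Big(t^2-\sum_{i=1}^l\varphi_iz_i\Big)\,,
\quad\text{where}\quad\deg t=s\,.
\]
The ring on the right is a polynomial ring over $B_{(0)}$, so $\widetilde B$ is a
domain. It is maximal Cohen-Macaulay as a $B[\bsz]$-module, and
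$(It)^2\subseteq(\bsz)B[\bsz]$ holds.

Going-down holds for $B\subseteq B[\bsz]\subseteq\widetilde B$, so a prime of
$\widetilde B$ of height at most $1$ contracts to a prime $\fp$ of $B$ of height
at most $1$. Then $B_\fp$ is regular, $I_\fp$ is principal, and some $\varphi_i$
generates $I_\fp^{-2}$. Thus, $z_i$ can be eliminated, and
$\widetilde B\otimes_BB_\fp$ is a polynomial ring over $B_\fp$. By Serre's
criterion, $\widetilde B$ is normal.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:normal}}]
Take $B$ and $I$ from Lemma \ref{lem:bourbaki}, and let
$B^{(1)}=B[\bsz]\oplus I(-s)[\bsz]$ be the normal Cohen-Macaulay domain given by
Lemma \ref{lem:cover}, with $s\ge1$. We check that it is admissible. Over $Q$
and over $Q'$ the modules $S[Z]$ and $N[Z]$ are free, so $B$ and $I$ have flat
dimension at most $1$; this is (a). The images of the matrices $\eta_c$ under
$N\to I$ satisfy (b). For (c), use the composed homomorphism
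\[
\theta\col B^{(1)}\longrightarrow B^{(1)}/(\bsz,Z)B^{(1)}=S\ltimes N(-s)
\xrightarrow{\ \pi\ltimes\lambda\ }L\ltimes V\,.
\]

Next we apply Lemma \ref{lem:cover} to $B^{(1)}$ and its canonical module
$\omega$. We get a normal domain $B^{(2)}$, which modulo a regular sequence is the
trivial extension of $B^{(1)}$ by a shift of $\omega$. It is therefore
Gorenstein; see \cite[3.3.6]{BH}. It has $B^{(1)}$ as an algebra retract, so it
satisfies (b) and (c). To prove (a), write $B^{(1)}$ as a quotient of a graded
polynomial ring $D$ over $Q$. Since $B^{(1)}$ has finite flat dimension over $Q$
and $D\otimes_Qk$ is regular, $B^{(1)}$ has finite projective dimension over $D$.
Being Cohen-Macaulay, it is perfect. As $D$ is Gorenstein, the dual of a minimal
free resolution of $B^{(1)}$ over $D$ is a finite free resolution of a shift of
$\omega$. Thus, $\omega$ has finite flat dimension over $Q$, and so does
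$B^{(2)}$. The same argument applies to $Q'$.

It remains to make the grading standard. The algebra $B^{(2)}$ is generated over
$A$ by finitely many homogeneous elements $g_i$ of positive degree $d_i$, with
$\theta(g_i)\in V$. For each $i$ take variables $w_{i1},w_{i2},w_{i3}$ of degree
$1$, and set
\[
R=B^{(2)}[w_{ij}]\big/\big(w_{i1}^{d_i}-w_{i2}^{d_i}+w_{i3}^{d_i}-g_i\big)\,.
\]
This algebra is standard graded. Adjoining one triple of variables at a time, we
obtain it by a sequence of free extensions, whose fibers are surfaces in affine
$3$-space with at most isolated singularities. Such fibers are normal and
Gorenstein, hence so is $R$; see \cite[23.4, 23.9]{Ma}. It is a domain because
$R_0=k$. Conditions (a) and (b) pass to $R$. So does (c): since $V^2=0$, the
map $\theta$ extends to $R$ by
\[
\theta(w_{i1})=1+\theta(g_i)/d_i\,,\qquad\theta(w_{i2})=1\,,\qquad
\theta(w_{i3})=0\,.\qedhere
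\]
\end{proof}

\section{Modules with bounded entries}
\label{sec:bounded}

In this section $k$ is any field and $R$ is any graded algebra.

The first result exploits the well-known fact that a Koszul complex with homology
of finite length is quasi-isomorphic to a differential graded (DG) algebra of
finite rank over $k$. We lift a differential from that algebra by the usual
obstruction calculus. The point is that the number of steps depends only on $R$
and the Koszul complex.

\begin{proposition}
\label{prop:koszul}
Let $K$ be the Koszul complex on homogeneous elements $x_1,\dots,x_e$ that
generate an $\fm$-primary ideal. Let $t\ge\sum_i\deg x_i$ be an integer such that
$\HH(K)$ vanishes in internal degrees greater than $t$.

Let $G$ be a minimal complex of finite graded free $R$-modules with $G_n=0$ for
$n<0$. If $G$ is a DG $K$-module that is free over the underlying algebra of $K$,
then in suitable bases the entries of all its differentials have degree at most
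$(e+1)t$.
\end{proposition}

\begin{proof}
The elements of $K$ of internal degree greater than $t$ span a DG ideal $J$. The
choice of $t$ gives $\HH(J)=0$ and $J\subseteq\fm K$.

Write $G=K\otimes_kW$ for a bigraded vector space $W$, and fix a homogeneous basis
of $W$. Homogeneous $K$-linear endomorphisms of $K\otimes_kW$ are then matrices
with homogeneous entries in $K$. The graded commutator with $\dd^K\otimes W$ is a
derivation $\delta$, which acts on these matrices entry by entry. The
differential of $G$ has the form $\dd^K\otimes W+\sum_{p=0}^e\tau_p$, where
$\tau_p$ has entries in $K_p$. The equality $\dd^2=0$ reads
\begin{equation}
\label{eq:MC}
\delta(\tau_{p+1})+\sum_{i+j=p}\tau_i\tau_j=0\quad\text{for all}\quad p\ge0\,.
\end{equation}
Let $\overline\tau_p$ be obtained from $\tau_p$ by replacing with zero the entries
that lie in $J$.

We construct matrices $\sigma_p$, of the same bidegrees as the $\tau_p$, that also
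solve \eqref{eq:MC}, satisfy $\sigma_p\equiv\tau_p\pmod J$, and have entries of
internal degree at most $(p+1)t$. Set $\sigma_0=\overline\tau_0$. Assume that
$\sigma_0,\dots,\sigma_p$ have been found, solving the equations with index less
than $p$, and set
\[
\xi=\delta(\overline\tau_{p+1})+\sum_{i+j=p}\sigma_i\sigma_j\,.
\]
The entries of $\xi$ have internal degree at most $(p+2)t$, and they lie in $J$ by
\eqref{eq:MC}. The equations already solved give
\[
\delta(\xi)=\sum_{i+j=p}\big(\delta(\sigma_i)\sigma_j-\sigma_i\delta(\sigma_j)\big)
=\sum_{h+i+j=p-1}\big(-\sigma_h\sigma_i\sigma_j+\sigma_h\sigma_i\sigma_j\big)=0\,.
\]
As $\HH(J)=0$, one has $\xi=\delta(\kappa)$ for a matrix $\kappa$ with homogeneous
entries in $J$, which we take to be zero wherever $\xi$ is. Now
$\sigma_{p+1}=\overline\tau_{p+1}-\kappa$ has the required properties. For $p>e$
one has $\sigma_p=0$, because $K_p=0$.

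Let $G'$ be $K\otimes_kW$ with differential $\dd^K\otimes W+\sum_p\sigma_p$. In
the evident $R$-bases its entries have degree at most $(e+1)t$. One has
$G'/JG'=G/JG$, so $G'$ is minimal. Filtering by the homological degree in $W$, one
sees that $JG$ and $JG'$ have no homology. Thus, $G$ and $G'$ are minimal free
resolutions of the same complex of graded $R$-modules, and so they are isomorphic.
\end{proof}

\begin{corollary}
\label{cor:residue}
The $R$-module $k$ has bounded entries.

If $M$ is a graded $R$-module such that $M_\fp$ has finite projective dimension
over $R_\fp$ for all primes $\fp\ne\fm$, then some syzygy of $M$ is a direct
summand of a module with bounded entries.
\end{corollary}

\begin{proof}
By the theorem of Gulliksen and Schoeller, see \cite[6.3.5]{Av}, the minimal free
resolution of $k$ is obtained from the Koszul complex on a minimal generating set
of $\fm$ by adjoining exterior and divided power variables. Proposition
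\ref{prop:koszul} applies.

For the second assertion, replace $M$ with a syzygy that is locally free away from
$\fm$, and let $F$ be its minimal free resolution. There are homogeneous elements
$x_1,\dots,x_e$ that generate an $\fm$-primary ideal, such that multiplication by
each $x_i$ on $M$ factors through a free module. Multiplication by $x_i$ on $F$ is
then homotopic to zero in positive degrees. Let $K$ be the Koszul complex on these
elements. Forming one mapping cone at a time, one sees that in high homological
degrees $G=K\otimes_RF$ is a direct sum of shifted copies of $F$, one of which is
$F$ itself. For $n\gg0$ the module $\Coker(\dd^G_{n+1})$ thus has the $n$th syzygy
of $M$ as a direct summand. It has bounded entries by Proposition
\ref{prop:koszul}.
\end{proof}

Over Gorenstein algebras, large entries can only occur in large matrices.

\begin{proposition}
\label{prop:gorenstein}
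If $R$ is Gorenstein, then for every graded $R$-module $M$ there are a number $C$
and bases of its minimal free resolution, in which for each $n\ge1$ the entries of
$\dd_n$ have degree at most $C\big(\beta^R_n(M)+\beta^R_{n-1}(M)\big)$.
\end{proposition}

\begin{proof}
Passing to a syzygy and then to its direct summands, we may assume that $M$ is
maximal Cohen-Macaulay, indecomposable, and not free. Let $F$ be its minimal free
resolution. Choose a homogeneous system of parameters $\bsx$ of degrees so large
that $M\to M/\bsx M$ is bijective in the degrees of the generators of $F_0$ and
$F_1$. The modules $M$ and $M/\bsx M$ then have the same endomorphisms of degree
zero, so $M/\bsx M$ is indecomposable. Its minimal free resolution over
$\overline R=R/(\bsx)$ is $F\otimes_R\overline R$. As $\overline R$ is
self-injective, all the syzygies of $M/\bsx M$ are indecomposable.

Let $C$ be the largest integer with $\overline R_C\ne0$. List the degrees of the
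basis elements of $F_n\oplus F_{n-1}$ in increasing order. If two consecutive
terms differ by more than $C$, then the matrix of $\dd_n\otimes_R\overline R$
splits into two diagonal blocks. It has no zero column, so each block has at least
one row, and hence has a non-zero cokernel. This contradicts indecomposability.
Thus, any two degrees on the list differ by at most
$C(\beta^R_n(M)+\beta^R_{n-1}(M))$, and that bounds the degrees of the entries.
\end{proof}

We close with the cases that our methods leave open.

\begin{remark}
\label{rem:open}
In Theorems \ref{thm:constant} and \ref{thm:linear} the obstruction is read off at
a prime ideal different from $\fm$, where $M$ has infinite projective dimension.
We do not know whether the passage to a direct summand can be dropped from
Corollary \ref{cor:residue}; that would give a positive answer over isolated
singularities. Nor do we know whether all modules over a complete intersection,
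defined by forms of different degrees, have bounded entries, or whether Theorem
\ref{i2} holds in positive characteristic.
\end{remark}

\end{document}
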